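# Optimal Labeling and the Limits of Inference for Individualized Thresholds under Measurement Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

In a measurement-constrained study, covariates are recorded for $n$ subjects but only $N$ outcomes can be labeled. Active subsampling is known to speed up the estimation of an $s$-sparse individualized threshold $\theta^TZ$ in $d$ dimensions. A convergence rate, however, neither identifies the best subjects to label nor provides a confidence interval. We address both problems when the conditional densities have Hölder smoothness $\beta>1$. For high-dimensional data, we prove that the minimax length of a confidence interval for one coefficient, over all adaptive labeling schemes, is of order
$$N^{-1/2}+n^{-\frac{\beta}{2\beta+1}}+\Big(\frac{s\log d}{N}\Big)^{\frac{2\beta-1}{2\beta}}+\Big(\frac{s\log d}{n}\Big)^{\frac{2\beta-1}{2\beta+1}}.$$
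Thus root-$N$ inference, which is impossible under random sampling, becomes possible exactly when $N\lesssim n^{2\beta/(2\beta+1)}$ and $s\log d\lesssim N^{(\beta-1)/(2\beta-1)}$. Strictly inside this region our estimator is asymptotically normal. These results allow a misspecified threshold and need no sparsity of the inverse Hessian. We then derive an exact efficiency bound over all labeling schemes, and attain it when the debiasing direction is approximately sparse and a consistent working model is available. When the disease prevalence is unknown, the efficient design divides the budget between the decision boundary and the rest of the population in an explicit proportion.

## 1 Introduction

Many clinical and economic decisions compare a continuous measurement with a cut-off that depends on the individual. Examples include the individualized minimum clinically important difference (iMCID), the covariate-adjusted Youden index, and the binary choice model of Manski (1975). The outcome that calibrates the cut-off is often expensive, for instance because it requires a chart review. The investigator must decide whom to label, and must then report the uncertainty of the fitted cut-off.

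Formally, let $X\in\mathbb R$ be the measurement, $Z\in\mathbb R^d$ the covariates and $Y\in\{-1,1\}$ the outcome, and put $W=\mathbb 1\{Y=1\}$. Give weight $1-\pi$ to a false negative and weight $\pi$ to a false positive. Up to an additive constant, the weighted error of the threshold $\theta^TZ$ is
$$R(\theta)=\mathbb E\big[(W-\pi)\mathbb 1\{X<\theta^TZ\}\big],\qquad \theta^*=\operatorname*{argmin}_\theta R(\theta).\tag{1}$$
We treat two cases together, marked by an indicator $\iota$.

* $\iota=0$: the weight $\pi\in(0,1)$ is given. The maximum score problem has $\pi=1/2$.
* $\iota=1$: the weight is the unknown prevalence $\pi=\mathbb P(Y=1)$, as for the iMCID and the Youden index.

Our target is $\tau^*=a^T\theta^*$ for a given unit vector $a$. It may be one coefficient or, after scaling, the cut-off of one patient.

The data are $n$ i.i.d. copies of $(X,Z,Y)$ with the labels hidden. An *$N$-budget procedure*, with $N\le n$, sees all the pairs $(X_i,Z_i)$ and requests at most $N$ labels. Each request may depend on the whole pool, on earlier labels and on independent randomization.

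Duan, Fu and Ning (2024) showed that sampling near a pilot threshold estimates $\theta^*$ at the $\ell_2$ rate $(s\log d/N)^{1/2}$ when $\beta>1$. This raises the question of whether active sampling makes the problem *regular*, with Gaussian limits, an efficiency bound and an optimal design. We show that it does, and we locate the boundary beyond which it cannot. Write
$$L=\log(d\vee N),\qquad \epsilon=\Big(\frac{sL}{N}\Big)^{1/2}\vee\Big(\frac{sL}{n}\Big)^{\frac{\beta}{2\beta+1}},\qquad r=N^{-1/2}+n^{-\frac{\beta}{2\beta+1}}+\epsilon^{2-1/\beta}.\tag{2}$$
Our results are as follows.

1. We estimate $\tau^*$ at rate $r$ for every budget and pool size (Theorem 1). When the first term of $r$ dominates, the estimator is asymptotically normal and gives uniformly valid Wald intervals (Theorem 2).
2. In high dimensions, no $N$-budget procedure improves on $r$. This holds even if the covariate law is known and the linear threshold is the Bayes rule (Theorem 3). The resulting sparsity boundary is $s\log d\asymp N^{(\beta-1)/(2\beta-1)}$. It equals $N^{1/3}$ for $\beta=2$, and reaches the familiar $N^{1/2}$ of linear regression only as $\beta\to\infty$.
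3. We find the local asymptotic minimax variance over all designs and estimators, and a design that attains it (Theorems 4 and 5).

The proofs rest on two devices. The first is a soft-thresholded Neumann series, which solves the *population* debiasing equation without any structure on the inverse Hessian. It applies to smooth M-estimation as well (Corollary 1). The second is a lower bound on a mixture likelihood ratio that holds simultaneously for every possible sequence of labels. This is what lets us handle schemes that inspect the whole pool.

### 1.1 Related Work

Under random sampling, the maximum score estimator has cube root asymptotics (Kim and Pollard, 1990) and the semiparametric information is zero (Chamberlain, 1986). Smoothing gives the optimal rate $n^{-\beta/(2\beta+1)}$ in fixed dimension (Horowitz, 1992, 1993). Feng, Ning and Zhao (2022) studied sparse estimation. Feng, Duan, Ning and Zhao (2024) built a score test for fully labeled data, assuming smoothness above 2 and an $\ell_1$-consistent estimate of the decorrelation vector. Taking $N=n$ in our results gives the minimax interval length for fully labeled data, without either assumption.

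The closest work is Duan, Fu and Ning (2024). It concerns rates for the whole vector, treats the weights as known, and proves a lower bound for a restricted family of one-pass designs. Related rates appear in active learning (Castro and Nowak, 2008; Balcan and Long, 2013). For a *scalar* threshold without covariates, root-$N$ normality under sequential or two-stage designs is classical (Lai and Robbins, 1979; Wu, 1985; Tang, Banerjee and Michailidis, 2011). Mallik, Banerjee and Michailidis (2020) give non-Gaussian limits for multistage M-estimators.

For regular parameters, variance-optimal labeling is a form of Neyman allocation (Wang, Zhu and Ma, 2018; Zhang, Ning and Ruppert, 2021; Zrnic and Candès, 2024; Ma and Candès, 2026). Efficiency bounds for adaptive experiments are given by Armstrong (2022) and Li and Simchi-Levi (2026). These theories start from a square-integrable influence function, which $\tau^*$ lacks. Our last step borrows their allocation principle and the augmented weighting of Robins, Rotnitzky and Zhao (1994). The form of our bound, the square of an $L_1$ norm, goes back to Elfving (1952).

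Debiasing originates with Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014). General theories such as Ning and Liu (2017) estimate a sparse row of the inverse Hessian. Xia, Nan and Li (2020) explain why this sparsity is doubtful outside linear models, and van de Geer (2019) studies sparse approximations to it. It can be avoided in correctly specified linear and binary regression (Javanmard and Montanari, 2014; Cai, Guo and Ma, 2023). Those arguments use conditionally centered residuals, which (1) does not provide. Our thresholded series resembles the residual-pushing algorithm of Andersen, Chung and Lang (2006) for PageRank. The use of a hidden sparse vector to bound interval length from below follows Cai and Guo (2017), whose observations are i.i.d.

### 1.2 Organization of the paper

Section 2 describes the procedure and Section 3 states the results. Section 4 discusses implementation and limitations. All proofs are in the Appendix.

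### 1.3 Notations

We write $\|\cdot\|$ for the Euclidean or operator norm and $\mathbf e_j$ for the coordinate vectors. The distance from $x$ to the set of $s$-sparse vectors is $d_s(x)$. Soft thresholding is $(\mathcal S_\lambda x)_j=\operatorname{sign}(x_j)(|x_j|-\lambda)_+$. We set $\|U\|_{\psi_2}=\inf\{c:\mathbb Ee^{U^2/c^2}\le2\}$.

Let $l$ be the largest integer strictly below $\beta$. The norm $\|\cdot\|_{C^\beta}$ is the maximum of the sup norms of the derivatives of orders $0,\dots,l$ and the $(\beta-l)$-Hölder constant of the $l$th derivative. All limits are taken as $N\to\infty$. The quantities $n,d,s,a$ and the distribution $P$ may vary with $N$, so our statements are uniform over the model.

## 2 Proposed Method

### 2.1 Background and Heuristics for Debiasing

Let $p_y(x\mid z)$ be the conditional density of $(X,Y)$ at $(x,y)$ given $Z=z$. Put
$$f=p_1+p_{-1},\qquad \eta=p_1/f,\qquad \sigma=\sqrt{\eta(1-\eta)},\qquad g=p_1-\pi f .$$
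With a prime denoting differentiation in $x$,
$$\nabla R(\theta)=\mathbb E[Z\,g(\theta^TZ\mid Z)],\qquad \nabla^2R(\theta)=\mathbb E[ZZ^Tg'(\theta^TZ\mid Z)].$$
Let $H=\nabla^2R(\theta^*)$ and $v^*=H^{-1}a$. For a pilot $\hat\theta$ with error $\Delta=\hat\theta-\theta^*$ and any bounded vector $v$,
$$a^T\hat\theta-v^T\nabla R(\hat\theta)-\tau^*=(a-Hv)^T\Delta+O(\|\Delta\|^{\beta\wedge2}).\tag{3}$$

The gradient in (3) is an integral over the hyperplane $x=\hat\theta^Tz$. Labeling a very thin band around this hyperplane estimates it at rate $N^{-1/2}$. The band need not contain the true threshold.

The Hessian involves a derivative across the hyperplane, so it requires a wider band. With width $h$, its error along sparse directions is of order $h^{\beta-1}+\epsilon/h$. Choosing $h=\epsilon^{1/\beta}$ and multiplying by the pilot error $\epsilon$ gives the last term of $r$.

A dense $v^*$ cannot be estimated consistently. However, (3) only requires the residual $a-Hv$ to be small in sup norm. We therefore build $v$ from the series $\nu\sum_k(I-\nu H)^ka$, estimate each term from fresh data, and soft-threshold it at its noise level. Thresholding preserves the geometric decay in $\ell_2$, and the errors it introduces are summable in $\ell_\infty$.

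### 2.2 Active Debiasing Algorithm

The algorithm uses the constants $\beta,M,\kappa$ of Section 3.1 and a fixed $b\in(0,1/10)$. Choose a smooth kernel $K$ supported on $[-1,1]$ with
$$\int K=1,\qquad \int t^jK(t)\,dt=0\quad(1\le j\le l),\qquad \int|K|\le1+b.$$
To construct one, take a smooth $K_0$ on $[-1/2,1/2]$ with these moments and a narrow smooth probability density $k$ centered at zero. Then $K=k+K_0-k*K_0$ has the same moments as $K_0$, and $\|K_0-k*K_0\|_1$ can be made arbitrarily small.

For a sufficiently large constant $C_0=C_0(M,K)$, set
$$\nu=\frac1{2M^3},\quad\rho=1-\nu\kappa,\quad T=\Big\lceil\frac{\log\epsilon}{\log\rho}\Big\rceil,\quad h=\epsilon^{1/\beta},\quad\delta=n^{-\frac1{2\beta+1}},\quad\lambda=\frac{C_0\epsilon}{b\sqrt s},\quad\mu=\frac\lambda h .$$

A *probe of level $k$ at $\theta$* takes $n_k=\lfloor bn/(2k^2)\rfloor$ unused records. It labels each record with $|X_i-\theta^TZ_i|\le h$ independently with probability $q=1\wedge\{N/(4Mnh)\}$. With $\xi_i$ the labeling indicators and $\hat\pi$ from Step 1 below, it returns one of
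$$\hat G_k(\theta)=\sum_i\frac{\xi_i(W_i-\hat\pi)}{n_kqh}K\Big(\frac{X_i-\theta^TZ_i}{h}\Big)Z_i,\qquad \hat H_k=-\sum_i\frac{\xi_i(W_i-\hat\pi)}{n_kqh^2}K'\Big(\frac{X_i-\theta^TZ_i}{h}\Big)Z_iZ_i^T .$$
Every occurrence of $\hat G_k$ or $\hat H_k$ below uses a new probe.

**Algorithm 1 (Active debiasing).**

**Step 1: Initial value.** Label $\lfloor bN\rfloor$ records. Let $\hat\pi=\pi$ if $\iota=0$, and let $\hat\pi$ be the observed proportion of positive labels if $\iota=1$. Let $\theta_0$ minimize the empirical version of (1), with $\hat\pi$ in place of $\pi$, over $s$-sparse vectors.

**Step 2: Pilot.** For $t=1,\dots,T$, with $k=T+1-t$, set
$$\theta_t=\mathcal S_{\nu k^2\lambda}\big(\theta_{t-1}-\nu\hat G_k(\theta_{t-1})\big).$$
Let $\hat\theta$ keep the $s$ entries of $\theta_T$ that are largest in absolute value.

**Step 3: Direction.** All probes in this step are at $\hat\theta$. Starting from $w_0=0$, for $t=1,\dots,T$ and $k=T+1-t$, set
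$$w_t=\mathcal S_{\nu k^2\mu\|w_{t-1}\|}\big(w_{t-1}+\nu(a-\hat H_kw_{t-1})\big).$$
Then set
$$u_1=\mathcal S_{\mu\|w_T\|}(a-\hat H_1w_T),\qquad u_k=\mathcal S_{\nu k^2\mu\|u_{k-1}\|}\big(u_{k-1}-\nu\hat H_ku_{k-1}\big)\quad(2\le k\le T),$$
and $\hat v=w_T+\nu\sum_{k=1}^Tu_k$.

**Step 4: Final sample.** Choose any working model $\hat\eta(x,z)\in[b,1-b]$. It may be constant, or fitted using the earlier data and at most $bN$ labels from $bn$ further records. On $n'=\lfloor n/2\rfloor$ unused records, put
$$A_i=\frac{\hat v^TZ_i}{\delta}K\Big(\frac{X_i-\hat\theta^TZ_i}{\delta}\Big),\qquad B_i=A_i-\iota\bar A,\qquad\hat\eta_i=\hat\eta(X_i,Z_i),\qquad\hat\sigma_i=\sqrt{\hat\eta_i(1-\hat\eta_i)},$$
where $\bar A$ is the average of the $A_i$. With $N'=(1-6b)N$, label record $i$ independently with probability
$$q_i=1\wedge\frac{N'|B_i|\hat\sigma_i}{\sum_j|B_j|\hat\sigma_j}.\tag{4}$$
Write $\hat e_i=W_i-\hat\eta_i$. Omitting terms with $B_i=0$, return
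$$\hat\tau=a^T\hat\theta-\frac1{n'}\sum_iB_i\Big(\hat\eta_i-\hat\pi+\frac{\xi_i}{q_i}\hat e_i\Big),\qquad \hat V=\frac N{n'^2}\sum_i\xi_iB_i^2\hat e_i^2\,\frac{1-q_i}{q_i^2}.$$

If the budget would be exceeded at any point, the algorithm stops and returns zero. Lemma 4 shows that this has vanishing probability.

## 3 Theoretical Results

We give the assumptions first, followed by the upper bounds, the matching lower bound and the efficiency theory.

### 3.1 Assumptions

Fix constants $\beta>1$, $M\ge1$ and $\kappa>0$.

**Assumption 1.** $\|\theta^*\|_0\le s$, where $s\ge1$.

**Assumption 2.** $\mathbb E|X|\le M$, and $\|u^TZ\|_{\psi_2}\le M$ for every unit vector $u$.

**Assumption 3.** $\|p_y(\cdot\mid z)\|_{C^\beta}\le M$ for all $y$ and $z$.

**Assumption 4.** $R(\theta)-R(\theta^*)\ge\kappa(\|\theta-\theta^*\|^2\wedge1)$ for all $\theta$.

Let $\mathcal P(\beta,s)$ be the class of distributions satisfying Assumptions 1–4. Assumption 3 holds if the densities of $X$ given $(Y,Z)$ obey the same bound. It asks for smoothness at every $x$, whereas Duan, Fu and Ning (2024) ask for it only at the threshold. No smoothness in $z$ is required.

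Assumption 4 says that the population minimum is nondegenerate and well separated. We do not assume convexity of an empirical risk, a lower bound on the density, or that the linear threshold is the Bayes rule.

### 3.2 Convergence Rate and Asymptotic Normality

We begin with the deterministic property behind Step 3.

**Proposition 1.** *Let $\bar H$ satisfy $\|I-\nu\bar H\|\le\rho<1$. Suppose that each product $\hat H_ku$ formed in Step 3 satisfies $\|(\hat H_k-\bar H)u\|_\infty\le k^2\mu\|u\|$. Then, for a constant $C$ depending only on $(\nu,\rho)$, we have $\|\hat v\|\le C$ and*
$$|x^T(a-\bar H\hat v)|\le C(\mu\|x\|_1+\rho^T\|x\|)\quad\text{for all }x.$$
*Moreover, $\|\hat v-v\|\le C(\|a-\bar Hv\|+\mu\sqrt s+\rho^T\|v\|)$ for every $s$-sparse $v$.*

The first bound concerns the population matrix and involves no sparsity. Only the efficiency result uses the second.

**Theorem 1 (Convergence rate).** *Let $P\in\mathcal P(\beta,s)$ and $sL=o(N)$. For every $n\ge N$, every unit vector $a$ and every working model,*
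$$\hat\tau-\tau^*=O_P(r).$$
*In particular, for each $\alpha>0$ there is a constant $C_\alpha$ such that $\hat\tau\pm C_\alpha r$ has coverage at least $1-\alpha$ over $\mathcal P(\beta,s)$ for all large $N$.*

The first term of $r$ dominates the others when
$$N=o\big(n^{2\beta/(2\beta+1)}\big)\qquad\text{and}\qquad sL=o\big(N^{(\beta-1)/(2\beta-1)}\big).\tag{5}$$

**Theorem 2 (Asymptotic normality).** *Let $P\in\mathcal P(\beta,s)$ and assume (5). For every unit vector $a$ and every working model, $\hat V=O_P(1)$ and*
$$\sqrt N(\hat\tau-\tau^*)=\hat V^{1/2}G_N+o_P(1),\qquad G_N\xrightarrow{d}\mathcal N(0,1).\tag{6}$$
*Hence $\hat\tau\pm z_{1-\alpha/2}\{(\hat V\vee b)/N\}^{1/2}$ has asymptotic coverage at least $1-\alpha$, uniformly over $\mathcal P(\beta,s)$. The coverage tends to $1-\alpha$ whenever $\mathbb P(\hat V\ge b)\to1$.*

Proposition 1 is not specific to thresholds. The following consequence covers, for example, misspecified logistic regression with fully labeled data.

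**Corollary 1 (Smooth M-estimation).** *Let $\theta^*$ be an $s$-sparse stationary point of $\mathbb E\phi(Y,\theta^TZ)$ with Hessian at least $2\kappa I$. Let $Z$ be as in Assumption 2, and let the second derivative of $\phi$ in its second argument be bounded by $M$ and $M$-Lipschitz. Take $N=n$ and $sL=o(n)$. Suppose that a third of the sample yields an $s$-sparse $\hat\theta$ with $\|\hat\theta-\theta^*\|=O_P(\sqrt{sL/n})$. Then, for every unit vector $a$, one can construct $\hat\tau$ with*
$$\hat\tau-a^T\theta^*=-\frac1{|D|}\sum_{i\in D}\hat v^TZ_i\,\phi'(Y_i,\theta^{*T}Z_i)+O_P\Big(\frac{sL}n\Big).$$
*Here $D$ is another third of the sample, and $\hat v$ is independent of $D$ with $\|\hat v\|=O_P(1)$. No sparsity of the inverse Hessian is required.*

### 3.3 Minimax Lower Bound

Call $P$ *well specified* if $\eta(x,z)-\pi$ has the sign of $x-\theta^{*T}z$. For $\pi=1/2$ this is Manski's model. Fix $\pi\in(0,1)$, and let $\mathcal P_0(\beta,s)$ consist of the well-specified members of $\mathcal P(\beta,s)$ in which

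* $X\sim\mathcal N(0,1)$,
* $Z$ is uniform on $\{-1,1\}^d$ and independent of $X$, and
* $\mathbb P(Y=1)=\pi$.

This subclass is the same for both values of $\iota$.

**Theorem 3 (Lower bound).** *Let $M$ be large enough and $\kappa$ small enough, depending on $(\beta,\pi)$. Suppose that $sL=o(N)$ and, for some fixed $c_0\in(0,1)$,*
$$s^3N\log n\le d^{1-c_0}.\tag{7}$$
*There is $c>0$ such that, for all large $N$, every $N$-budget estimator $\tilde\tau$ satisfies*
$$\sup_{P\in\mathcal P_0(\beta,s)}\mathbb P\big(|\tilde\tau-\theta_1^*|\ge cr\big)\ge\frac13 .$$
*Every $N$-budget interval that covers $\theta_1^*$ with probability at least $3/4$ over $\mathcal P_0(\beta,s)$ has maximal expected length at least $cr$.*

Condition (7) is needed only for the last term of $r$. It allows pools whose size is exponential in a power of $d$.

If $N\lesssim n^{2\beta/(2\beta+1)}$, then $\epsilon\asymp(sL/N)^{1/2}$. Solving $r\lesssim N^{-1/2}$ therefore gives the following phase transition.

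**Corollary 2.** *Under the conditions of Theorem 3, the minimax length of a confidence interval for $\theta_1^*$ is of order $r$. Intervals of length $O(N^{-1/2})$ exist if and only if*
$$N\lesssim n^{2\beta/(2\beta+1)}\qquad\text{and}\qquad s\log d\lesssim N^{(\beta-1)/(2\beta-1)}.$$
*For fully labeled data, the minimax length is of order $n^{-\beta/(2\beta+1)}+(s\log d/n)^{(2\beta-1)/(2\beta+1)}$.*

### 3.4 Efficiency Bound and Optimal Design

Let $f^*(z)$ and $\sigma^*(z)$ be the values of $f$ and $\sigma$ at $x=\theta^{*T}z$, and put $c^*=\mathbb E[v^{*T}Z\,f^*(Z)]$. Define
$$\Lambda_1=\mathbb E\big[|v^{*T}Z|\,\sigma^*(Z)f^*(Z)\big],\qquad\Lambda_2=\iota\,|c^*|\,\mathbb E\,\sigma(X,Z),\qquad V^*=(\Lambda_1+\Lambda_2)^2 .\tag{8}$$
Local perturbations of $P$ need not preserve exact sparsity. In this subsection we therefore replace Assumption 1 by the following.

**Assumption 5.** $d_s(\theta^*)=O(N^{-1/2})$ and $d_s(v^*)=o(1)$.

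In fixed dimension this is vacuous, since one may take $s=d$.

Let $\eta_b$ be $\eta$ clipped to $[b,1-b]$. We call the working model *consistent* if
$$\mathbb E\Big[\big(\iota+\delta^{-1}\mathbb 1\{|X-\hat\theta^TZ|\le\delta\}\big)\,|\hat\eta-\eta_b|(X,Z)\Big]=o_P(1),\tag{9}$$
where the expectation is over a new record.

If $\pi$ is given, $P$ is well specified and $b\le\pi\wedge(1-\pi)$, the constant $\hat\eta\equiv\pi$ is consistent in any dimension. Indeed, in that case $|\eta-\pi|f=|g|\le M|x-\theta^{*T}z|$.

**Theorem 4 (Attainment).** *Suppose that Assumptions 2–5, (5) and (9) hold. Then (6) holds and*
$$|\hat V-V^*|\le C\sqrt b+o_P(1),$$
*where $C$ depends only on $(\beta,M,\kappa)$.*

**Theorem 5 (Efficiency bound).** *Let $P$ satisfy Assumptions 2–4 and let $\zeta_0>0$. There are constants $C_1,C_2$ and, for large $N$, a family $\{P_t:|t|\le C_1/\sqrt N\}$ with $P_0=P$ and the following properties.*

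*(i) Each $P_t$ has the covariate law of $P$. It satisfies Assumptions 2–4 with constants $2M$ and $\kappa'=\kappa'(\beta,M,\kappa)$. Uniformly in $t$,*
$$\|\theta^*(P_t)-\theta^*\|=O(N^{-1/2}),\qquad\|v^*(P_t)-v^*\|=o(1),\qquad V^*(P_t)=V^*+o(1).$$

*(ii) For every pool size and every $N$-budget estimator $\tilde\tau$,*
$$\sup_t\ \mathbb E_t\Big[N\{\tilde\tau-a^T\theta^*(P_t)\}^2\wedge C_2\Big]\ge V^*-\zeta_0 .$$

The two theorems match. If $P$ satisfies Assumption 5, so does the whole family, by (i). Run Algorithm 1 with constants $(2M,\kappa')$. Under (5), and with (9) holding along the family, its maximal risk in (ii) is at most $V^*+C\sqrt b+o(1)$. Since $b$ and $\zeta_0$ are arbitrary, $V^*$ is the exact local asymptotic minimax variance.

**Remark 1 (Which records to label).** The two terms of (8) correspond to the two parts of the design (4).

* A share $\Lambda_1/(\Lambda_1+\Lambda_2)$ of the labels goes to the decision boundary. There, records are chosen with probability proportional to $|v^{*T}Z|\sigma^*(Z)$. Closeness to the threshold alone does not determine the value of a record.
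* The remaining share goes to the whole population, with probability proportional to $\sigma(X,Z)$.

The second share is zero when the weights are given. For the iMCID and the Youden index it is positive whenever $c^*\ne0$ and the labels are noisy, because the error in the prevalence enters at first order.

## 4 Practical Considerations

First, Steps 2–4 use $O(\log N)$ rounds of labeling. Each record enters one probe or the final sample, and no $d\times d$ matrix is formed. Step 1 is a combinatorial optimization, and we do not claim a polynomial-time method for it. It can be replaced by any estimator that uses the same resources and lands within the constant radius $r_0$ of Lemma 2 with probability tending to one.

Second, the tuning depends on $(s,\beta,M,\kappa)$. One may use an upper bound for $s$ and a lower bound for $\beta$, provided that they satisfy (5). The variance $V^*$ does not depend on these choices. A poor working model can lengthen the interval but does not affect its validity.

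Finally, the theory has limits. We do not treat $\beta\le1$, and we do not claim that the last term of $r$ is sharp when (7) fails. The bound $V^*$ refers to the model-free problem, in which nearby distributions need be neither well specified nor exactly sparse. Imposing either restriction may lower it. We report no numerical experiments.

## A Appendix

Unless stated otherwise, the constants $c,C$ in the upper bounds depend only on $(\beta,M,\kappa,b,K)$. Put $m=N\wedge nh$. By (2), both $\epsilon^2N$ and $\epsilon^2nh$ are at least $sL$, and one of them equals $sL$. Hence
$$m\epsilon^2=sL,\qquad \epsilon/h=h^{\beta-1}=\epsilon^{1-1/\beta},\qquad\rho^T\le\epsilon .\tag{10}$$
When $sL=o(N)$, we also have $\epsilon\to0$, $T^2\epsilon\to0$ and $T=O(\log N)$.

### A.1 Preliminary Results

**Lemma 1.** *If $\|\hat y-y\|_\infty\le\lambda$, then $\|\mathcal S_\lambda\hat y-y\|_\infty\le2\lambda$. Moreover, for every $x$,*
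$$\|\mathcal S_\lambda\hat y-x\|\le\|y-x\|+2\lambda\sqrt{\|x\|_0}.$$
*In particular, $\|\mathcal S_\lambda\hat y\|\le\|y\|$.*

*Proof.* Thresholding moves each coordinate by at most $\lambda$, which gives the first claim. Also $|(\mathcal S_\lambda\hat y)_j|=(|\hat y_j|-\lambda)_+\le|y_j|$. Using the first bound where $x_j\neq0$ and the second where $x_j=0$ gives
$$|(\mathcal S_\lambda\hat y)_j-x_j|\le|y_j-x_j|+2\lambda\mathbb 1\{x_j\ne0\}.$$
Take Euclidean norms. ∎

*Proof of Proposition 1.* Lemma 1 gives $\|w_t\|\le\rho\|w_{t-1}\|+\nu$, so $\|w_t\|\le\nu/(1-\rho)$. Since $\|\bar H\|\le2/\nu$, the number $E_0=\|a-\bar Hw_T\|$ is at most $C$. Lemma 1 also gives $\|u_1\|\le E_0$ and $\|u_k\|\le\rho\|u_{k-1}\|$. Therefore $\|\hat v-w_T\|\le CE_0$ and $\|\hat v\|\le C$.

The residual telescopes:
$$a-\bar H\hat v=(a-\bar Hw_T-u_1)+\sum_{k=2}^T\big\{(I-\nu\bar H)u_{k-1}-u_k\big\}+(I-\nu\bar H)u_T .$$
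The last term has Euclidean norm at most $\rho^TE_0$. By Lemma 1, the other terms have total sup norm at most
$$2\mu\|w_T\|+2\nu\mu E_0\sum_{k\ge2}k^2\rho^{k-2}\le C\mu.$$
This proves the first bound.

For $s$-sparse $v$ and $k=T+1-t$, Lemma 1 gives
$$\|w_t-v\|\le\rho\|w_{t-1}-v\|+\nu\|a-\bar Hv\|+Ck^2\mu\sqrt s .$$
Since $\sum_kk^2\rho^{k-1}<\infty$, iterating gives the second bound with $w_T$ in place of $\hat v$. Finally, $\|\hat v-w_T\|\le CE_0\le C(\|a-\bar Hv\|+\|w_T-v\|)$. ∎

**Lemma 2.** *Under Assumptions 2–4, $2\kappa I\preceq H\preceq M^3I$ and*
$$\|\nabla^2R(\theta)-\nabla^2R(\theta')\|\le C\|\theta-\theta'\|^{(\beta-1)\wedge1}.$$
*Consequently (3) holds, and there is $r_0=r_0(\beta,M,\kappa)\in(0,1]$ such that $\|\nabla^2R(\theta)-H\|\le\kappa$ whenever $\|\theta-\theta^*\|\le r_0$. Every symmetric $\bar H$ with $\|\bar H-H\|\le\kappa$ satisfies $\|I-\nu\bar H\|\le\rho$.*

*Proof.* The function $g=(1-\pi)p_1-\pi p_{-1}$ has $C^\beta$ norm at most $M$. So $g'$ is bounded by $M$ and is Hölder of order $(\beta-1)\wedge1$ with constant $M$. The upper bounds now follow from the formula for $\nabla^2R$ and the moment bounds implied by Assumption 2, including $\mathbb E(u^TZ)^2\le M^2$.

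The lower bound on $H$ follows from Assumption 4 as $\theta\to\theta^*$. Since $\nabla R(\theta^*)=0$, Taylor's formula gives (3). Finally, the spectrum of $\bar H$ lies in $[\kappa,2M^3]$, which gives the last claim. ∎

**Lemma 3.** *Suppose that Assumptions 2–3 hold and $sL=o(N)$. Condition on all data used before a probe of level $k\le T$ at $\theta$. The conditional means $\bar G(\theta)$ and $\bar H$ of $\hat G_k(\theta)$ and $\hat H_k$ do not depend on $k$, and*
$$\|\bar G(\theta)-\nabla R(\theta)\|\le C(h^\beta+|\hat\pi-\pi|),\qquad\|\bar H-\nabla^2R(\theta)\|\le C(h^{\beta-1}+|\hat\pi-\pi|).$$
*For large $N$ and any $u$ determined by the past, each of the bounds*
$$\|\hat G_k(\theta)-\bar G(\theta)\|_\infty\le k^2\lambda,\qquad\|(\hat H_k-\bar H)u\|_\infty\le k^2\mu\|u\|$$
*fails with probability at most $2/N$.*

*Proof.* Let $\hat g=g-(\hat\pi-\pi)f$. A change of variable, followed for $\bar H$ by integration by parts, gives
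$$\bar G(\theta)=\mathbb E\Big[Z\int K(t)\,\hat g(\theta^TZ+ht\mid Z)\,dt\Big],\qquad\bar H=\mathbb E\Big[ZZ^T\int K(t)\,\hat g'(\theta^TZ+ht\mid Z)\,dt\Big].$$
By Taylor's formula and the vanishing moments of $K$, the inner integrals differ from $g(\theta^TZ\mid Z)$ and $g'(\theta^TZ\mid Z)$ by at most the stated amounts. Testing against unit vectors proves the bias bounds.

For the deviations, take $\|u\|=1$. Each coordinate of $\hat G_k(\theta)$ or $h\hat H_ku$ is an average of $n_k$ i.i.d. copies of a variable $\Xi$ with
$$|\Xi|\le C\xi|U|/(qh),\qquad U=Z_j\ \text{ or }\ U=Z_j\,u^TZ.$$
The variable $U$ is sub-exponential, and $\mathbb E(\xi\mid Z)\le4Mqh$. Hence $\mathbb E|\Xi|^p\le p!\,C^p(qh)^{1-p}$ for all integers $p\ge2$.

Under this moment condition, Bernstein's inequality (Boucheron, Lugosi and Massart, 2013, Theorem 2.10) bounds the deviation of the average by
$$C\big\{\sqrt{x/(n_kqh)}+x/(n_kqh)\big\}$$
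with probability at least $1-2e^{-x}$. Here $n_kqh\ge cbm/k^2$, and these constants depend only on $(M,K)$. Take $x=2L$ and a union bound over the $d$ coordinates. The claim follows because $\sqrt{L/m}=\epsilon/\sqrt s\le1$. ∎

**Lemma 4.** *Suppose that Assumptions 2–4 hold, $sL=o(N)$ and $d_s(\theta^*)=O(N^{-1/2})$. With probability tending to one, the budget is not exceeded and*
$$\|\hat\theta-\theta^*\|\le C\epsilon,\qquad\|\hat v\|\le C,\qquad\|\hat v-v^*\|\le C\{d_s(v^*)+\epsilon^{1-1/\beta}\},$$
$$|x^T(a-H\hat v)|\le C\epsilon^{1-1/\beta}\|x\|\quad\text{for all }2s\text{-sparse }x.$$
*The bound on $\|\hat v\|$ does not depend on $b$ or $K$.*

*Proof.* We analyze the algorithm without its stopping rule.

*Budget.* The batches before the final sample contain at most $5bn\le n/2$ records. A probe of level $k$ uses at most $bN/(2k^2)$ labels in conditional expectation. So the conditional means of all label counts sum to at most $5bN+N'=(1-b)N$. Each random count is conditionally a sum of independent Bernoulli variables, and the sum of the centered counts has variance at most $N$. By Chebyshev's inequality, the budget is exceeded with probability at most $1/(b^2N)$.

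*Step 1.* The $s$-sparse thresholds cut out at most $d^s(N+1)^{s+1}$ subsets of any $N$ points. By symmetrization, their empirical risks are uniformly within $O_P(\sqrt{sL/N})=o_P(1)$ of $R$. Let $\theta^\circ$ be a best $s$-sparse approximation of $\theta^*$. Since $R(\theta^\circ)-R(\theta^*)=o(1)$, Assumption 4 gives $\|\theta_0-\theta^*\|=o_P(1)$. Also $|\hat\pi-\pi|=O_P(N^{-1/2})=o_P(\epsilon)$.

We now work on the event that $\|\theta_0-\theta^*\|\le r_0$, that $|\hat\pi-\pi|\le\epsilon$, and that the deviation bounds of Lemma 3 hold in all $3T$ probes. Its probability tends to one.

*Step 2.* For $\|\theta-\theta^*\|\le r_0$, Lemma 2 gives $\|\theta-\nu\nabla R(\theta)-\theta^*\|\le\rho\|\theta-\theta^*\|$. Apply Lemma 1 with $x=\theta^\circ$, together with Lemma 3. As long as $\theta_{t-1}$ lies in this ball,
$$\|\theta_t-\theta^*\|\le\rho\|\theta_{t-1}-\theta^*\|+C(T+1-t)^2\epsilon .$$
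Since $T^2\epsilon\to0$, all iterates stay in the ball. It follows that
$$\|\theta_T-\theta^*\|\le\rho^T+C\epsilon\sum_kk^2\rho^{k-1}\le C\epsilon.$$
The same bound holds for $\hat\theta$, because $\|\hat\theta-\theta_T\|\le\|\theta^\circ-\theta_T\|$.

*Step 3.* All probes in this step have the same conditional mean $\bar H$. By Lemmas 2 and 3,
$$\|\bar H-H\|\le C\big(h^{\beta-1}+\epsilon+\epsilon^{(\beta-1)\wedge1}\big)\le C\epsilon^{1-1/\beta}.$$
Hence Proposition 1 applies for large $N$, with $\mu\sqrt s\le C\epsilon^{1-1/\beta}$ and $\rho^T\le\epsilon$. The remaining claims follow on taking $v$ to be a best $s$-sparse approximation of $v^*$. ∎

### A.2 Proof of the Main Results

#### Proof of Theorem 1

Condition on the data used before the final sample, and suppose that the bounds of Lemma 4 on $\hat\theta$ and $\hat v$ hold. Define the estimator that would use all labels of the final batch,
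$$\tau_{\rm full}=a^T\hat\theta-\frac1{n'}\sum_iB_i(W_i-\hat\pi)=a^T\hat\theta-\frac1{n'}\sum_iA_i(W_i-\pi)+\iota\bar A(\bar W-\pi).$$
The second equality uses $\hat\pi=\pi$ if $\iota=0$, and $\sum_iB_i=0$ if $\iota=1$.

We have $\mathbb E|A_i|\le C$ and $\mathbb EA_i^2\le C/\delta$. As in Lemma 3, $\mathbb E[A_i(W_i-\pi)]=\hat v^T\nabla R(\hat\theta)+O(\delta^\beta)$. Also $\bar A(\bar W-\pi)=O_P(n^{-1/2})$. Since $\delta^\beta=(n\delta)^{-1/2}=n^{-\beta/(2\beta+1)}$, expansion (3) gives
$$\tau_{\rm full}-\tau^*=(a-H\hat v)^T(\hat\theta-\theta^*)+O_P\big(\epsilon^{\beta\wedge2}+n^{-\beta/(2\beta+1)}\big).\tag{11}$$
The vector $\hat\theta-\theta^*$ is $2s$-sparse, so by Lemma 4 the first term is $O(\epsilon^{2-1/\beta})$. Moreover $\beta\wedge2\ge2-1/\beta$.

It remains to bound the sampling error
$$\Xi_N=\sqrt N(\hat\tau-\tau_{\rm full})=-\frac{\sqrt N}{n'}\sum_iB_i\hat e_i\Big(\frac{\xi_i}{q_i}-1\Big).$$
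Condition further on the final batch, including its labels. Then $\Xi_N$ is a sum of independent centered terms, with variance
$$V_N=\frac N{n'^2}\sum_iB_i^2\hat e_i^2(q_i^{-1}-1).$$
Put
$$\Omega_1=\frac1{n'}\sum_i|B_i|\hat\sigma_i,\qquad\Omega_2=\frac1{n'}\sum_i|B_i|\hat e_i^2/\hat\sigma_i.$$
Both are $O_P(1)$, because $\hat\sigma_i\ge\sqrt{b/2}$. If $\tilde q_i$ denotes the untruncated ratio in (4), then $\tilde q_i^{-1}-1\le q_i^{-1}-1\le\tilde q_i^{-1}$. Therefore
$$0\le\frac N{N'}\Omega_1\Omega_2-V_N\le\frac N{n'^2}\sum_iB_i^2=O_P\Big(\frac N{n\delta}\Big).\tag{12}$$
The left inequality gives $V_N=O_P(1)$, and hence $\hat\tau-\tau_{\rm full}=O_P(N^{-1/2})$. ∎

#### Proof of Theorem 2

Under (5), $\epsilon=(sL/N)^{1/2}$ for large $N$, and (11) is $o_P(N^{-1/2})$. So it suffices to study $\Xi_N$.

The terms of $\Xi_N$ with $q_i=1$ vanish. Each other term is bounded by
$$\frac{\sqrt N|B_i|}{n'q_i}=\frac{\sqrt N\,\Omega_1}{N'\hat\sigma_i}\le\frac{C\Omega_1}{\sqrt N}.$$
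On $\{V_N\ge N^{-1/2}\}$, put $G_N=\Xi_N/V_N^{1/2}$. By the Berry–Esseen theorem, its conditional distribution function is within $C\Omega_1N^{-1/4}$ of the standard normal one. On the complementary event, let $G_N$ be an auxiliary independent standard normal variable. There, both $\Xi_N$ and $V_N^{1/2}G_N$ are $o_P(1)$. Thus $G_N\xrightarrow{d}\mathcal N(0,1)$ and $\Xi_N=V_N^{1/2}G_N+o_P(1)$.

Conditionally, $\hat V$ has mean $V_N$ and is a sum of independent nonnegative terms, each at most $C\Omega_1^2/N$. Its variance is therefore at most $C\Omega_1^2V_N/N=o_P(1)$. Hence $\hat V=V_N+o_P(1)$, which proves (6). The coverage statements follow. ∎

#### Proof of Corollary 1

Run Step 3 on the middle third of the sample. Let each $\hat H_k$ be the empirical Hessian at $\hat\theta$ from $\lfloor n/(10k^2)\rfloor$ new records. Take $T=\lceil\log n/\log(1/\rho)\rceil$ and $\mu=C\sqrt{L/n}$.

Let $\bar H$ be the population Hessian at $\hat\theta$, and put $\Delta=\hat\theta-\theta^*$. Then $\bar H$ is within $C\|\Delta\|=o_P(1)$ of the Hessian at $\theta^*$. By Bernstein's inequality, the hypotheses of Proposition 1 hold with probability tending to one.

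Define $\hat\tau=a^T\hat\theta-|D|^{-1}\sum_{i\in D}\hat v^TZ_i\,\phi'(Y_i,\hat\theta^TZ_i)$. The average
$$\frac1{|D|}\sum_{i\in D}\hat v^TZ_i\big\{\phi'(Y_i,\hat\theta^TZ_i)-\phi'(Y_i,\theta^{*T}Z_i)\big\}$$
has conditional mean $\hat v^T\bar H\Delta+O(\|\Delta\|^2)$ and conditional standard deviation $O(\|\Delta\|/\sqrt n)$. Proposition 1 gives $(a-\bar H\hat v)^T\Delta=O_P(sL/n)$. Combining these bounds proves the expansion. ∎

#### Proof of Theorem 3

Throughout, $(X,Z)$ has the law specified in $\mathcal P_0$, and $\eta=\pi+\Phi$ for various functions $\Phi$. Let $c_\pi=\{\pi\wedge(1-\pi)\}/4$ and $F=c_\pi\tanh$. Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals 1 on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. A small constant $c_1\le1$ will be chosen below, and the constants $c,C$ do not depend on it.

We may assume that a procedure requests exactly $N$ distinct labels. Its *transcript* is the list of requested indices and their labels. Its *data* are the pool, its random seed and its transcript.

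**Step 1: A criterion for membership.** Suppose that $|\Phi|\le2c_\pi$, $\|\Phi(\cdot,z)\|_{C^\beta}\le C$ and $\Phi(-x,-z)=-\Phi(x,z)$. Suppose also that, for an $s$-sparse $\theta$ with $\|\theta\|\le1/4$,
$$\Phi(x,z)\operatorname{sign}(x-\theta^Tz)\ge c\,(|x-\theta^Tz|\wedge1).\tag{13}$$
We claim that the distribution lies in $\mathcal P_0(\beta,s)$, with $\theta^*=\theta$.

Oddness gives $\mathbb P(Y=1)=\pi$, and Assumptions 2–3 are immediate. Next,
$$R(\theta')-R(\theta)=\mathbb E\int_{\theta^TZ}^{\theta'^TZ}\Phi(x,Z)f(x)\,dx,$$
and the inner integral is nonnegative by (13). It is at least $c(\|\theta'-\theta\|^2\wedge1)$ on the event that $|(\theta'-\theta)^TZ|\ge\|\theta'-\theta\|/2$ and $|\theta^TZ|\le1$. By the Paley–Zygmund and Chebyshev inequalities, this event has probability at least $3/16-1/16$. This proves Assumption 4 and the claim.

**Step 2: The first two terms of $r$.** Let $t=c_1(N^{-1/2}\vee n^{-\beta/(2\beta+1)})$, and compare
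$$\Phi=F(x)\qquad\text{with}\qquad\Phi=F\big(x-tz_1\chi(x/t^{1/\beta})\big).$$
In the second model, the argument of $F$ has derivative $1+o(1)$ and vanishes at $x=tz_1$. Also $\|t\chi(\cdot/t^{1/\beta})\|_{C^\beta}\le C$. By Step 1, both models lie in $\mathcal P_0$, with $\theta^*=0$ and $\theta^*=t\mathbf e_1$.

The label probabilities differ by at most $Ct$, and only where $|X_i|\le t^{1/\beta}$. By the chain rule, the Kullback–Leibler divergence between the two laws of the data is at most
$$Ct^2(N\wedge nt^{1/\beta})\le Cc_1^2.$$
For small $c_1$, their total variation distance is at most $1/5$.

**Step 3: A hidden sparse direction.** Now let $t=c_1\epsilon$, so that $t\le h^\beta$ and $t/h\to0$. For $u\in\mathbb R$, put $h_u=h\sqrt{1+u^2}$ and $\vartheta(u)=u/(1+u^2)$. Define
$$F_u(x)=F\big(x-tu\chi(x/h_u)\big),\qquad\Psi(x,z_1,u)=F_u(x)\Big\{1+\frac th\,z_1\vartheta(u)\chi(x/h)\Big\}.$$
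For large $N$, the following properties hold uniformly in $u$ and $z_1=\pm1$.

(a) *We have $|\Psi|\le2c_\pi$ and $\Psi(-x,-z_1,-u)=-\Psi(x,z_1,u)$.* This is immediate from the definition.

(b) *We have $\Psi\operatorname{sign}(x-tu)\ge c(|x-tu|\wedge1)$.* Since $t|u|/h_u\le t/h$, the argument of $F$ vanishes at $x=tu$ and has derivative in $[1/2,3/2]$. The factor in braces also lies in $[1/2,3/2]$.

(c) *We have $\|\Psi(\cdot,z_1,u)\|_{C^\beta}\le C$.* For real $j\in[1,\beta]$ we have $t|u|/h_u^j\le t/h^j\le1$, so $\|F_u\|_{C^\beta}\le C$. Write $\Psi-F_u=tJ(x/h)$, where
$$J(y)=z_1\vartheta(u)\chi(y)F_u(hy)/h.$$
For $|x|\le h$,
$$|F_u(x)|\le h+t|u|,\tag{14}$$
so $\vartheta(u)F_u(hy)/h$ is bounded on $|y|\le1$. Its derivatives of orders $1,\dots,l$ and the Hölder constant of the last one are also bounded, since $h\le1$. Thus $\|J\|_{C^\beta}\le C$, and $\|tJ(\cdot/h)\|_{C^\beta}\le Ct/h^\beta\le C$.

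(d) *We have $|\partial_u\Psi|\le Ct\,\mathbb 1\{|x|\le h_u\}$.* With $y=x/h_u$,
$$\partial_u\{u\chi(x/h_u)\}=\chi(y)-\frac{u^2}{1+u^2}\,y\chi'(y),$$
which is bounded and vanishes for $|y|>1$. The term from differentiating $\vartheta$ is controlled by (14) and $|\vartheta'(u)|\le(1+u^2)^{-1}$.

Choose $s$ disjoint blocks in $\{2,\dots,d\}$, each of size $D=\lfloor(d-1)/s\rfloor$. For any choice of one index $j_k$ from each block, let
$$\Phi(x,z)=\Psi\Big(x,z_1,s^{-1/2}\sum_{k=1}^sz_{j_k}\Big).$$
By (a)–(c) and Step 1, these *alternatives* lie in $\mathcal P_0$. They have $\theta^*=ts^{-1/2}\sum_k\mathbf e_{j_k}$, and in particular $\theta_1^*=0$.

**Step 4: The null model.** Let $Z_1',\dots,Z_s'$ be auxiliary independent random signs, and let $\mathbb E'$ and $\mathbb P'$ refer to them. Put $U=s^{-1/2}\sum_kZ_k'$ and
$$\bar\Phi(x,z_1)=\mathbb E'\Psi(x,z_1,U).$$
This function inherits (a) and (c).

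The derivative $\partial_x\Psi$ is the sum of two terms. The term containing $F_u'$ is nonnegative, and is at least $c$ when $|x|\le2$ and $|u|\le2$. By (14), the other term is $O(t/h)\mathbb 1\{|x|\le h\}$. Since $\mathbb P'(|U|\le2)\ge3/4$, the function $\bar\Phi$ is nondecreasing in $x$, with $c\le\partial_x\bar\Phi\le C$ on $[-2,2]$.

By the symmetry of $U$,
$$-\bar\Phi(0,1)=\frac th\,\mathbb E'[F(tU)\vartheta(U)]\asymp\frac{t^2}h .$$
Here the integrand lies in $[0,t]$. It is at least $ct$ on $\{1/2\le|U|\le4\}$, an event of probability at least $1/8$.

It follows that $\bar\Phi(\cdot,1)$ has a unique zero $x_0\asymp t^2/h=c_1^2\epsilon^{2-1/\beta}$. By oddness, the zero of $\bar\Phi(\cdot,-1)$ is $-x_0$. So (13) holds with $\theta=x_0\mathbf e_1$, and the null model lies in $\mathcal P_0$ with $\theta_1^*=x_0$.

**Step 5: No procedure distinguishes the null from the mixture.** For $0\le k\le s$, let $\mathbb Q_k$ be the law of the data in the following model. Draw $j_1,\dots,j_k$ independently and uniformly from their blocks, and use
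$$\eta(x,z)=\pi+\mathbb E'\Psi\Big(x,z_1,s^{-1/2}\Big\{\sum_{p\le k}z_{j_p}+\sum_{p>k}Z'_p\Big\}\Big).$$
Thus $\mathbb Q_0$ corresponds to the null and $\mathbb Q_s$ to the uniform mixture of the alternatives. The pool has the same law under every $\mathbb Q_k$.

To compare $\mathbb Q_k$ with $\mathbb Q_{k-1}$, condition on $j_1,\dots,j_{k-1}$, on the seed, and on all entries of the pool outside block $k$. Let $\eta_i$ be the probability of $Y_i=1$ under $\mathbb Q_{k-1}$. Under $\mathbb Q_k$, given $j_k=j$ and the pool, this probability is $\eta_i+\Delta_iZ_{ij}$. The numbers $\eta_i$ and $\Delta_i$ depend neither on $j$ nor on the entries in block $k$.

By (d), $|\Delta_i|\le Cts^{-1/2}\Gamma_i$, where
$$\Gamma_i=\mathbb P'\{|X_i|\le h(2+|U_i|)\},\qquad U_i=s^{-1/2}\Big\{\sum_{p<k}Z_{ij_p}+\sum_{p>k}Z'_p\Big\}.$$
As functions of the pool, the $\Gamma_i$ are i.i.d. in $[0,1]$ with mean at most $3h$. By Chernoff's bound, $\sum_i\Gamma_i\le6nh$ except with probability $e^{-nh}$. We assume this inequality from now on.

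Given the whole pool and the seed, the selection rule contributes the same factor to the probability of a transcript under both laws. The likelihood ratio of a transcript with index set $I$ is therefore
$$\bar{\mathcal L}=\frac1D\sum_{j\in\text{block }k}\mathcal L_j,\qquad\mathcal L_j=\prod_{i\in I}(1+\gamma_iZ_{ij}).$$
Here $\gamma_i=\Delta_i/\eta_i$ if the label is $1$, and $\gamma_i=-\Delta_i/(1-\eta_i)$ otherwise. By (7), $L=\log d$. So by (10), for small $c_1$, *every* transcript satisfies
$$\sum_{i\in I}\gamma_i^2\le\frac{Ct^2}s\,(N\wedge6nh)\le Cc_1^2L\le\frac{c_0}2\log d .$$

Now fix a transcript and regard the entries in block $k$ as random. The $\mathcal L_j$ are i.i.d. and nonnegative, with mean 1 and second moment $\prod_{i\in I}(1+\gamma_i^2)\le d^{c_0/2}$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
$$\mathbb E\,e^{w(1-\mathcal L_j)}\le\exp(w^2d^{c_0/2}/2)\qquad(w\ge0).$$
Chernoff's method, the bound $D\ge d/(4s)$ and (7) give
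$$\mathbb P\Big(\bar{\mathcal L}\le1-\frac1{10s}\Big)\le\exp\Big(-\frac{D}{200s^2d^{c_0/2}}\Big)\le\exp\Big(-\frac{d^{c_0/2}N\log n}{800}\Big).$$

There are at most $(2n)^N$ transcripts. For large $N$, outside an event of probability $e^{-N}$, all of them therefore have $\bar{\mathcal L}>1-1/(10s)$. This includes the transcript that the procedure actually produces. The conditional total variation distance equals the expectation of $(1-\bar{\mathcal L})_+$ under $\mathbb Q_{k-1}$, so
$$\mathrm{TV}(\mathbb Q_{k-1},\mathbb Q_k)\le\frac1{10s}+e^{-N}+e^{-nh}.$$
Since $N\wedge nh\ge sL$, summing over $k$ gives $\mathrm{TV}(\mathbb Q_0,\mathbb Q_s)\le1/5$ for large $N$.

**Step 6: Conclusion.** Steps 2 and 5 each give two hypotheses at total variation distance at most $1/5$. In at least one of these pairs, the values of $\theta^*_1$ differ by a constant multiple of $r$.

An estimator errs by at least half of this gap with probability at least $2/5$ under one of the two hypotheses. An interval with coverage $3/4$ contains both values with probability at least $1-1/2-1/5$ under either hypothesis. Both claims follow. ∎

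#### Proof of Theorem 4

Let $\theta^\circ$ be a best $s$-sparse approximation of $\theta^*$. By Lemma 4, $\|\hat v-v^*\|=o_P(1)$. In (11), split the error as $(\hat\theta-\theta^\circ)+(\theta^\circ-\theta^*)$. The first part contributes $O_P(\epsilon^{2-1/\beta})$ as before. The second contributes at most $\|H(v^*-\hat v)\|\,d_s(\theta^*)=o_P(N^{-1/2})$. The proof of Theorem 2 therefore applies and gives (6).

By (12) and (5), $\hat V=\Omega_1\Omega_2/(1-6b)+o_P(1)$. It remains to evaluate $\Omega_1$ and $\Omega_2$. Expectations below are over a new record, conditionally on the earlier data.

Since $n\delta\to\infty$ and $f$ is Lipschitz in $x$, we have $\bar A=c^*+o_P(1)$. Outside the band $A_i=0$, so
$$\big|\,|B_i|-|A_i|-\iota|\bar A|\,\big|\le2|\bar A|\,\mathbb 1\{|X_i-\hat\theta^TZ_i|\le\delta\}.$$
The average of the right side is $O_P(\delta)$. Chebyshev's inequality now gives
$$\Omega_j=\mathbb E\big[(|A|+\iota|c^*|)\,\Upsilon_j(\hat\eta,\eta)\big]+o_P(1),$$
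where
$$\Upsilon_1(p,\eta)=\sqrt{p(1-p)},\qquad\Upsilon_2(p,\eta)=\frac{\eta(1-\eta)+(\eta-p)^2}{\sqrt{p(1-p)}}.$$

Both functions are Lipschitz in $p\in[b,1-b]$. By (9) and the Cauchy–Schwarz inequality, we may replace $\hat\eta$ by $\eta_b$ at a cost of $o_P(1)$. If $\eta\in[b,1-b]$, then $\Upsilon_j(\eta_b,\eta)=\sigma$. Otherwise both quantities lie in $[0,2\sqrt b]$.

Finally, $\sigma f=\sqrt{p_1p_{-1}}$ is bounded and uniformly $1/2$-Hölder in $x$. Hence
$$\mathbb E[|A|\sigma]=\mathbb E\Big[|\hat v^TZ|\int|K(t)|\,(\sigma f)(\hat\theta^TZ+\delta t,Z)\,dt\Big]=\|K\|_1\Lambda_1+o_P(1).$$
We have $1\le\|K\|_1\le1+b$, and $\mathbb E|A|$ is bounded independently of $b$. Therefore
$$|\Omega_j-\Lambda_1-\Lambda_2|\le C\sqrt b+o_P(1),\qquad j=1,2,$$
with $C$ independent of $b$. This proves the theorem. ∎

#### Proof of Theorem 5

**Step 1: The least favorable family.** Let $\chi$ be as in the proof of Theorem 3. Fix a small $\zeta>0$ and write $\chi_\zeta=\chi((x-\theta^{*T}z)/\zeta)$. Define
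$$\psi(x,z)=\big\{-\operatorname{sign}(v^{*T}z)\chi_\zeta+\iota\operatorname{sign}(c^*)(1-\chi_\zeta)\big\}\prod_{y=\pm1}\sqrt{p_y}\,\{1-\chi(p_y/\zeta)\}.$$
Then $\psi^2\le p_1p_{-1}$, and $\psi$ vanishes unless both $p_y\ge\zeta/2$. The map $p\mapsto\sqrt p\,\{1-\chi(p/\zeta)\}$ is smooth on $[0,M]$, so $\|\psi(\cdot,z)\|_{C^\beta}\le C_\zeta$.

Let $P_t$ keep the law of $Z$ and have conditional densities
$$p_{y,t}=p_y+yt\psi=p_y\{1+O(t)\}.$$
For small $t$, this is a distribution with the covariate law of $P$. It satisfies Assumptions 2–3 with constant $2M$.

**Step 2: The derivative of the target.** Put $\bar\psi=\mathbb E\int\psi(x,Z)\,dx$. The weight under $P_t$ is $\pi+\iota t\bar\psi$. So the risk is $R_t=R+tQ$, where
$$Q(\theta)=\mathbb E\int_{-\infty}^{\theta^TZ}(\psi-\iota\bar\psi f)\,dx.$$
Here $|Q|\le2$, and the first two derivatives of $Q$ are bounded by $C_\zeta$.

By Lemma 2, for small $t$ we have $\nabla^2R_t\succeq(\kappa/2)I$ on the ball of radius $r_0$ around $\theta^*$. Outside this ball, $R_t(\theta)-R_t(\theta^*)\ge\kappa r_0^2-4|t|$. Thus $R_t$ has a unique minimizer $\theta(t)$, with $\|\theta(t)-\theta^*\|=O(t)$, and Assumption 4 holds with $\kappa'=\kappa r_0^2/4$.

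Moreover $\|\nabla^2R_t(\theta(t))-H\|=o(1)$. Together with $p_{y,t}=p_y\{1+O(t)\}$ and the uniform continuity of $f$ and $\sigma f$ in $x$, this proves (i).

By the implicit function theorem, $\tau_t=a^T\theta(t)$ is continuously differentiable. Uniformly in $t$, $\dot\tau_t=D_\zeta+o(1)$, where
$$D_\zeta=-v^{*T}\nabla Q(\theta^*)=-\mathbb E\big[v^{*T}Z\,\psi(\theta^{*T}Z,Z)\big]+\iota c^*\bar\psi .$$

The cut-off factors change $\sqrt{p_1p_{-1}}$ by at most $\sqrt{M\zeta}\wedge f$. So the first term of $D_\zeta$ is $\Lambda_1+O(\sqrt\zeta)$. In the second term, the band on which $\chi_\zeta\ne0$ contributes an error $O(\zeta)$. The cut-off contributes at most a constant times
$$\mathbb E\int(\sqrt{M\zeta}\wedge f)\,dx\le2\zeta^{-1/4}\sqrt{M\zeta}+\mathbb P(|X|>\zeta^{-1/4})\le C\zeta^{1/4}.$$
Hence $|D_\zeta-\sqrt{V^*}|\le C\zeta^{1/4}$, with $C$ independent of $\zeta$.

**Step 3: Information under any design.** A label at $(x,z)$ carries no information about $t$ if $\psi(x,z)=0$. Otherwise its Fisher information is
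$$\frac{\psi^2}{p_{1,t}\,p_{-1,t}}\le1+O(t).$$
Condition on the pool and the seed, whose law does not depend on $t$. The score of the transcript is the sum of the scores of the requested labels, and these are martingale differences. Its information therefore satisfies $\mathcal I(t)\le N\{1+o(1)\}$, whatever the design and the pool size.

Let $\Pi$ be the prior with density proportional to $(1-Nt^2/C_1^2)^2$ on $|t|\le C_1/\sqrt N$. This density vanishes at the endpoints and has Fisher information $10N/C_1^2$. The van Trees inequality (Gill and Levit, 1995) gives, for any estimator $\check\tau$,
$$N\int\mathbb E_t(\check\tau-\tau_t)^2\,d\Pi\ \ge\ \frac{N(\int\dot\tau_t\,d\Pi)^2}{\int\mathcal I(t)\,d\Pi+10N/C_1^2}\ \ge\ \frac{D_\zeta^2+o(1)}{1+10/C_1^2+o(1)}.$$
The final bound remains valid after averaging over the pool and the seed. Since $V^*$ is bounded, it exceeds $V^*-\zeta_0$ once $\zeta$ is small, $C_1$ is large and $N$ is large.

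Given $\tilde\tau$, take $\check\tau$ to be its projection onto the interval $\{\tau_t:|t|\le C_1/\sqrt N\}$. This interval has length at most $(C_2/N)^{1/2}$ for a constant $C_2$. Therefore
$$N(\check\tau-\tau_t)^2\le N(\tilde\tau-\tau_t)^2\wedge C_2,$$
which proves (ii). ∎
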